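\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{Rational polytopes with the GCD-property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Vries and Yoshinaga asked which rational polytopes have an Ehrhart
quasi-polynomial with the GCD-property. We prove a structure theorem for these
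polytopes. Each comes from a polytope of bounded denominator, by translation
along a subspace on which its lattice point count is generically constant. The
bound depends only on the number of facets and the determinants at the vertices.
We also prove that the integer-valued quasi-polynomials with the GCD-property
are exactly the integer combinations of orbit counts of finite groups on compact
abelian Lie groups. In particular, the volume of a $d$-polytope with this
property is a multiple of $1/M(d)$, where $M(d)$ is Minkowski's bound for finite
subgroups of $\GL_d(\Z)$.
\end{abstract}

\section{Introduction}

Throughout, $P\subset\R^d$ is a rational polytope of dimension $d$. By Ehrhart's
theorem, $L_P(t)=\#(tP\cap\Z^d)$ is a quasi-polynomial. Thus there are a period
$\rho$ and polynomials $f_k$, the \emph{constituents}, with $L_P(t)=f_k(t)$ for
$t\equiv k\bmod\rho$. A quasi-polynomial has the \emph{GCD-property} if $f_k$
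depends only on $\gcd(k,\rho)$. The choice of period plays no role
\cite[Proposition 1.4]{dvy}. A rational translate of a lattice polytope is
called \emph{almost integral}.

\begin{example}\label{ex:intro}
Let $p\geq3$ be a prime.
\begin{itemize}
\item The cube $P_1=\frac1p[0,1]^3$ has $p$ different constituents.
\item The triangle $P_2=\conv\{0,\frac12e_1,\frac13e_2\}$ is the fundamental
alcove of type $G_2$. Like all fundamental alcoves, it has the GCD-property
\cite{sut}.
\item The cube $P_3=\frac1p(1,1,1)+[0,1]^3$ has $L_{P_3}(t)=t^3$ for $p\nmid t$.
\item The simplex $P_4=\frac1p(1,-1,1)+\conv\{0,e_1,e_2,e_3\}$ has
$L_{P_4}(t)=\binom{t+1}{3}$ for $p\nmid t$.
\end{itemize}
So $P_3$ and $P_4$ have the GCD-property as well, although $P_4$ is neither a
zonotope nor an alcove.
\end{example}

De Vries and Yoshinaga \cite{dvy} set out to relate coincidences among
constituents to the shape of $P$. They proved that a lattice polytope is a
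zonotope exactly when \emph{all} its rational translates have the GCD-property.
Higashitani, Murai and Yoshinaga \cite{hmy} extended the companion theorem on
central symmetry to rational polytopes. They also showed that the translates of
a fixed polytope have only finitely many constituents. Freyer and Hofst\"atter
\cite{fh} studied uniqueness and existence questions for the function that
counts lattice points in translates.

These results concern the whole family of translates. Problem~6.9 of \cite{dvy}
asks which \emph{individual} rational polytopes have the GCD-property, and that
is our subject. Let $\nu(P)$ be the number of distinct constituents of $L_P$,
and let $q(P)$ be the least positive integer $q$ such that $qP$ is almost
integral. Our results are summarized in the following table.
\[
\begin{array}{l|l}
\text{Property of }L_P&\text{Consequence for }P\\ \hline
\text{few distinct constituents}&q(P)\text{ is bounded}\\
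\text{GCD-property}&\text{balanced decomposition of bounded height}\\
\text{GCD-property, with a generic vertex}&P\text{ multi-tiles }\R^d\\
\text{GCD-property}&M(d)\vol(P)\in\Z
\end{array}
\]
The bounds in the first two rows depend only on the number of facets and the
determinants at the vertices, and both dependences are necessary. They do not
depend on the size, position or period of $P$. The last row holds for every
rational polytope.

In \S\ref{sec:formula} we express the constituents through polynomials in the
support numbers of $P$. The main observation is that a run of equal constituents
produces a case of equality in the Brunn--Minkowski inequality.

In \S\ref{sec:few} we show that, for given facet normals, $\nu(P)$ and $q(P)$
bound each other polynomially (Theorem~\ref{thm:few}). This is a converse to the
finiteness theorem of \cite{hmy}.

In \S\ref{sec:gcd} we prove the first main result, a necessary and sufficient
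condition on $P$ for the GCD-property (Theorem~\ref{thm:main}).

In \S\ref{sec:groups} we prove the second main result: every integer-valued
quasi-polynomial with the GCD-property is an integer combination of orbit counts
(Theorem~\ref{thm:orbits}). This is a converse to a theorem of Uchiumi and
Yoshinaga \cite{uy}.

In \S\ref{sec:alcove} we treat the simplices $\conv\{0,e_1/m_1,\dots,e_d/m_d\}$,
which include Suter's alcoves. Here the GCD-property bounds the $m_i$ by a
constant independent of the dimension. Open questions are collected in
\S\ref{sec:discuss}.

\section{Constituents of polytopes with a given normal fan}\label{sec:formula}

\subsection{Notation}

Write $P=\{y\mid Ay\leq b\}$, where the rows $a_1,\dots,a_n$ of $A$ are the
primitive outer facet normals. For a vertex $v$, let $I_v$ index the facets
containing $v$.

\begin{definition}
We let $\Delta=\Delta(P)$ be the least common multiple of the nonzero numbers
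$|\det(a_{i_1},\dots,a_{i_d})|$, where $v$ is a vertex and
$i_1,\dots,i_d\in I_v$.
\end{definition}

For instance, $\Delta=1$ if the normal fan is smooth. For $x\in\R^n$ put
\[
P(x)=\{y\mid Ay\leq x\},\qquad G(x)=\#(P(x)\cap\Z^d).
\]
Then $G(x)=G(\fl x)$, with the floor taken in each coordinate.

Let $E\subset\R^n$ consist of those $x$ for which each system $a_i(y)=x_i$
$(i\in I_v)$ has a solution. This solution $v(x)$ is unique and linear in $x$.
Put
\[
\Lambda=E\cap\Delta\Z^n,\qquad
C=\{x\in E\mid a_i(v(x))<x_i\text{ for all }v\text{ and all }i\notin I_v\}.
\]
The set $C$ is an open convex cone in $E$. It contains $b$ and is invariant
under adding elements of $A\R^d$. For $x\in C$, the polytope $P(x)$ has the
vertices $v(x)$ and the same normal fan as $P$. Hence $P(x+x')=P(x)+P(x')$ for
$x,x'\in C$. Cramer's rule gives two more facts.
\begin{itemize}
\item[(E1)] The space $E$ is cut out by integral linear forms with at most $d+1$
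nonzero coefficients, each of absolute value at most $\Delta$.
\item[(E2)] If $\lambda\in\Lambda$, then $v(\lambda)\in\Z^d$ for every $v$.
\end{itemize}
In particular, $\Lambda$ is a lattice of full rank in $E$.

\subsection{A formula for the constituents}

The next lemma is a form of McMullen's polynomiality theorem \cite{mcm}.

\begin{lemma}\label{lem:phi}
For $w\in E\cap\Q^n$ there is a polynomial $\Phi_{\fl w}$ on $E$, depending only
on $\fl w$, such that
\begin{equation}\label{eq:phi}
G(w+\lambda)=\Phi_{\fl w}(\lambda)\qquad(\lambda\in\Lambda,\ w+\lambda\in C).
\end{equation}
It has degree $d$, and its homogeneous part $V$ of degree $d$ satisfies
$V(x)=\vol P(x)$ on $C$. If $w\equiv kb\bmod\Lambda$, then
\begin{equation}\label{eq:const}
f_k(t)=\Phi_{\fl w}(tb-w).
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma_v(\xi)$ be the meromorphic function obtained by summing
$e^{\langle\xi,y\rangle}$ over the lattice points of the cone
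$\{y\mid a_i(y)\leq w_i,\ i\in I_v\}$. It depends only on $\fl w$. By Brion's
theorem \cite{bri} and (E2),
\[
\sum_{y\in P(w+\lambda)\cap\Z^d}e^{\langle\xi,y\rangle}
=\sum_v e^{\langle\xi,v(\lambda)\rangle}\sigma_v(\xi).
\]
Restrict $\xi$ to a generic line through $0$ and take the constant term of the
Laurent expansion. On the right we get a polynomial in $\lambda$, which proves
\eqref{eq:phi}.

For $\lambda\in\Lambda\cap C$ we have $G(w+m\lambda)/m^d\to\vol P(\lambda)$ as
$m\to\infty$. Since $\Lambda\cap C$ is Zariski dense in $E$, the degree is $d$
and $V(\lambda)=\vol P(\lambda)$. This extends to $C$ by homogeneity and
continuity.

Finally, choose $\rho$ with $\rho b\in\Lambda$. For $t\equiv k\bmod\rho$, apply
\eqref{eq:phi} to $\lambda=tb-w$. This gives \eqref{eq:const}.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\Phi$ be one of these polynomials, and let $x,u\in E$. If the polynomial
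$\Phi(tb-x-su)\in\R[t]$ is the same for $d+1$ values of $s$, then $u\in A\R^d$.
\end{lemma}

\begin{proof}
The expression has degree at most $d$ in $s$, so it is independent of $s$. The
same then holds for its homogeneous part of degree $d$ in $(s,t)$, which is
$V(tb-su)$. For small $\varepsilon>0$ we have $b\pm\varepsilon u\in C$ and
\[
P=\tfrac12P(b+\varepsilon u)+\tfrac12P(b-\varepsilon u),
\]
and all three polytopes have the same volume. Equality in the Brunn--Minkowski
inequality for full-dimensional convex bodies holds only for homothetic bodies
\cite[Theorem 7.1.1]{sch}. So $P(b+\varepsilon u)$ is a translate of
$P(b-\varepsilon u)$. Comparing support numbers gives $2\varepsilon u\in A\R^d$.
\end{proof}

\section{Characterizing polytopes with few constituents}\label{sec:few}

\begin{lemma}\label{lem:box}
Let $x\in E\cap\Q^n$, and let $J\geq d+1$ be an integer. There are an integer
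$1\leq k\leq(J\Delta)^n$ and a vector $u\in E\cap\Q^n$ with $kx-u\in\Lambda$ and
$\|u\|_\infty<1/J$.
\end{lemma}

\begin{proof}
The box principle in $(\R/\Delta\Z)^n$ gives such $k$ and $u\in\Q^n$ with
$kx-u\in\Delta\Z^n$. If $\ell$ is one of the forms in (E1), then
$\ell(u)\in\Delta\Z$ and $|\ell(u)|<(d+1)\Delta/J\leq\Delta$. So $\ell(u)=0$,
and $u\in E$.
\end{proof}

\begin{theorem}\label{thm:few}
Let $P$ be a rational $d$-polytope with $n$ facets.
\begin{itemize}
\item[$(1)$] We have
\[
q(P)\leq\bigl((d\,\nu(P)+1)\Delta\bigr)^n
\qquad\text{and}\qquad
\nu(P)\leq q(P)\prod_{i=1}^n(\|a_i\|_1+1).
\]
\item[$(2)$] If $L_P$ has the GCD-property, then every prime power dividing
$q(P)$ is at most $\bigl(2(n+1)(d+1)\Delta\bigr)^n$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Apply Lemma~\ref{lem:box} with $x=b$ and $J=d\,\nu(P)+1$. For
$1\leq j\leq J$ we have $\fl{ju}=\fl u$, so \eqref{eq:const} gives
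\[
f_{jk}(t)=\Phi_{\fl u}(tb-ju).
\]
Some $d+1$ of these $J$ constituents coincide. By Lemma~\ref{lem:rigid}, $u=Ac$
for some $c$, which is necessarily rational. By (E2), $kP-c=P(kb-u)$ is a
lattice polytope. Hence $q(P)\leq k$.

The second inequality is a quantitative form of an argument in \cite{hmy}. Put
$q=q(P)$ and write $P=c+P(b_0)$, where $qP(b_0)$ is a lattice polytope. Given
$k$, choose $r\in\{1,\dots,q\}$ and $y\in[0,1)^d$ with $r\equiv k\bmod q$ and
$y\equiv kc\bmod\Z^d$. By \cite{mcm}, the function $G(tb_0+Ay)$ is a polynomial
on the class $t\equiv r\bmod q$, and this polynomial is $f_k$. Since
$qb_0\in\Z^n$, it is determined by $r$ and $\fl{rb_0+Ay}$. For fixed $r$, the
$i$-th coordinate of this vector takes at most $\|a_i\|_1+1$ values.

(2) Fix a prime $p$, and write a period as $\rho=p^em$ with $p\nmid m$. Apply
Lemma~\ref{lem:box} with $x=mb$ and $J=2(n+1)(d+1)$. Then
\[
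f_{1+jkm}(t)=\Phi_{\fl{b+ju}}(tb-b-ju).
\]
Of two consecutive values of $j$, at least one makes $1+jkm$ coprime to $\rho$,
and for it the left side is $f_1$. As $j$ runs from $1$ to $J$, each coordinate
of $\fl{b+ju}$ changes at most once, so this vector takes at most $n+1$ values.
Thus Lemma~\ref{lem:rigid} applies, and $kmP$ is almost integral as in (1).

Now $q(P)$ is the least common denominator of the edge vectors of $P$, so it
divides $km$. Its $p$-part is therefore at most $k$.
\end{proof}

Neither $\Delta$ nor $n$ can be removed from these bounds on $q(P)$.

\begin{example}
(1) The triangle $\conv\{(0,0),(1,\frac{D-1}{D}),(D,0)\}$ has a polynomial
Ehrhart function \cite{mw}. Here $n=3$, $\nu=1$ and $q=D$.

(2) Let $p$ be an odd prime. Take a smooth lattice polygon with at least
$p(p-1)$ vertices and very long edges. Cutting off a corner at lattice depth
$\ell$ keeps the fan smooth and lowers $L(t)$ by
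$\binom{\lceil t\ell\rceil+1}{2}$. For each $j=1,\dots,p-1$, cut off $p$ corners
at positive depths that lie in $j/p+\Z$ and have sum $p$.

For these depths, $\lceil t\ell\rceil=t\ell+y_j$, where $y_j$ is the fractional
part of $-tj/p$. The total loss is
\[
\frac12\sum_\ell(t^2\ell^2+t\ell)+\frac p2\sum_j(2ty_j+y_j^2+y_j).
\]
If $p\nmid t$, the $y_j$ are a permutation of $1/p,\dots,(p-1)/p$. The resulting
polygon thus has the GCD-property, with $\Delta=1$, $\nu\leq2$ and $q=p$.
\end{example}

\section{Characterizing polytopes with the GCD-property}\label{sec:gcd}

By Theorem~\ref{thm:few}, a polytope with the GCD-property is a translate of a
polytope of bounded denominator. We now determine which translations can occur.

\begin{definition}
A \emph{balanced decomposition} of $P$ consists of a positive integer $N$, a
rational subspace $U\subset\R^d$ and an expression $P=c+P_0$ with $c\in\Q^d$,
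subject to the following conditions.
\begin{itemize}
\item[(B1)] $NP_0$ is a lattice polytope.
\item[(B2)] The vector $c$ lies in
$U^\circ=\{u\in U\mid Na_i(u)\notin\Z\text{ whenever }a_i|_U\neq0\}$.
\item[(B3)] There is a polynomial $f$ such that $\#((u+tP_0)\cap\Z^d)=f(t)$ for
all $u\in U^\circ$ and all positive integers $t$ coprime to $N$.
\end{itemize}
Its \emph{height} is the least integer $K\geq N$ such that $AU\subset\R^n$ is
spanned by vectors in $\Z^n\cap[-K,K]^n$.
\end{definition}

In Example~\ref{ex:intro} we can take $(N,U)=(6,0)$ for $P_2$, $(1,\R^3)$ for
$P_3$, and $(1,\{u_1+u_2=0\})$ for $P_4$. For given facet normals, a bound on
the height leaves only finitely many pairs $(N,U)$. That bound is the content of
our first main result.

\begin{theorem}\label{thm:main}
For all $n$ and $\Delta$ there is a constant $K$ such that, for every rational
polytope $P$ with $n$ facets and $\Delta(P)=\Delta$, the following are
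equivalent.
\begin{itemize}
\item[$(i)$] $L_P$ has the GCD-property.
\item[$(ii)$] For every positive integer $e$, the polytope $eP$ has a balanced
decomposition of height at most $K$.
\end{itemize}
\end{theorem}

The proof uses the equidistribution of Galois orbits of torsion points, familiar
from the Manin--Mumford problem for tori (compare \cite{bil}). We need it with a
congruence condition.

\begin{lemma}\label{lem:equi}
Let $w_1,w_2,\dots$ be torsion points of a compact torus $S$. Suppose that the
order of $\chi(w_j)$ tends to infinity for every nontrivial character $\chi$ of
$S$. Let $r$ be coprime to $N$, and let $\rho_j$ be a common multiple of $N$ and
the order of $w_j$. Then each nonempty open subset of $S$ meets
\[
O_j(r)=\{kw_j\mid k\in(\Z/\rho_j)^\times,\ k\equiv r\bmod N\}
\]
for all large $j$.
\end{lemma}

\begin{proof}
Fix $\chi\neq1$. Let $o$ be the order of $\zeta=\chi(w_j)$, and put
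$g=\gcd(o,N)$. The residue of $k$ modulo $o$ is uniformly distributed over the
$\varphi(o)/\varphi(g)$ units congruent to $r$ modulo $g$.

The sum of $\zeta^k$ over these units factors over the prime powers $p^a$
exactly dividing $o$. The factor is $\mu(p^a)$ if $p\nmid g$, a root of unity if
$p^a\mid g$, and $0$ otherwise. So the average of $\chi(kw_j)$ has absolute
value at most $\varphi(N)/\varphi(o)$, which tends to $0$. Weyl's criterion
gives equidistribution, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call $P$ \emph{uniform} if $L_P$ agrees with one polynomial on all positive
integers coprime to some integer $\rho'$. We may then replace $\rho'$ by any
period $\rho$, since each unit class modulo $\rho$ contains infinitely many
integers coprime to $\rho'$.

For $e\mid\rho$, the residues $k$ with $\gcd(k,\rho)=e$ are the unit multiples
of $e$. Moreover, for any $e$, the $s$-th constituent of $L_{eP}$ is
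$f_{es}(et)$. Hence $L_P$ has the GCD-property if and only if every $eP$ is
uniform. Dilation preserves $n$ and $\Delta$. So it suffices to show that $P$ is
uniform if and only if it has a balanced decomposition of bounded height.

Suppose that $P$ has a balanced decomposition. Let $\rho$ be a multiple of $N$
with $\rho c\in\Z^d$. If $t$ is coprime to $\rho$, then $tc\in U^\circ$, and so
$L_P(t)=f(t)$. Thus $P$ is uniform.

For the converse, suppose that no constant $K$ works. Then there are uniform
polytopes $P_j=\{y\mid A_jy\leq b_j\}$, with the given $n$ and $\Delta$, such
that $P_j$ has no balanced decomposition of height at most $j$. By (E1), after
passing to a subsequence, they all have the same $d$, $E$ and $\Lambda$.

\smallskip
\emph{Step 1: choice of a subtorus.}
The $b_j$ are torsion points of $E/\Lambda$. Choose a subtorus
$S=W/(W\cap\Lambda)$ of least dimension such that some coset $\beta+S$, with
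$\beta$ rational, contains $b_j$ for infinitely many $j$. Keep only these $j$,
and write
\[
b_j=\beta_j+w_j,\qquad \beta_j\in\beta+\Lambda,\quad w_j\in W\cap\Q^n.
\]
Fix $N$ with $N\beta\in\Lambda$. Choose multiples $\rho_j$ of $N$ with
$\rho_jw_j\in\Lambda$. Then $\rho_j$ is a period of $L_{P_j}$.

The $w_j$ satisfy the hypothesis of Lemma~\ref{lem:equi}. Otherwise some
$\chi\neq1$ would take the same value at $w_j$ for infinitely many $j$. Then
infinitely many $b_j$ would lie in one coset of the identity component of
$\ker\chi$, contrary to the choice of $S$.

\smallskip
\emph{Step 2: a polynomial identity.}
Let $W^\circ$ be the set of $x\in W$ such that $Nx_i\notin\Z$ for each
coordinate $x_i$ that is not identically zero on $W$. Modulo $W\cap\Lambda$, it
has finitely many connected components. Fix a representative $\Omega$ of one of
them, and an integer $1\leq r\leq N$ coprime to $N$. Since $N\beta\in\Z^n$, the
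vector $z=\fl{r\beta+w}$ is constant for $w\in\Omega$.

Let $f^{(j)}$ be the first constituent of $L_{P_j}$, and let $\Phi^{(j)}_z$ be
the polynomial of Lemma~\ref{lem:phi} for $P_j$. If $w\in\Omega$ represents the
point $kw_j$ of $O_j(r)$, then $kb_j\equiv r\beta+w\bmod\Lambda$. Uniformity and
\eqref{eq:const} give
\begin{equation}\label{eq:identity}
\Phi^{(j)}_z(tb_j-r\beta-w)=f^{(j)}(t).
\end{equation}

Choose a finite subset of $\Omega$ on which no nonzero polynomial on $W$ of
degree at most $d$ vanishes identically. This is a rank condition, so it
survives small perturbations of the points. By Lemma~\ref{lem:equi}, for large
$j$ there is such a perturbed set all of whose points represent elements of
$O_j(r)$. Therefore, for large $j$, the identity \eqref{eq:identity} holds for
\emph{all} $w\in W$, and for each of the finitely many pairs $(\Omega,r)$.

\smallskip
\emph{Step 3: the decomposition.}
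Let $j$ be large. By \eqref{eq:identity} and Lemma~\ref{lem:rigid},
$W\subset A_j\R^d$. Define $U$ and $c$ by $A_jU=W$ and $A_jc=w_j$, and put
\[
P_0=P_j-c=\{y\mid A_jy\leq\beta_j\}.
\]
Condition (B1) follows from $N\beta_j\in\Lambda$ and (E2). If the coordinate
$x_i$ is not identically zero on $W$, then $\exp(2\pi\sqrt{-1}\,Nx_i)$ is a
nontrivial character of $S$. Its value at $w_j$ differs from $1$ for large $j$.
This gives (B2).

For (B3), let $u\in U^\circ$, and let $t\equiv r\bmod N$ be positive. By (E2),
$W\cap\Lambda\subset A_j\Z^d$. After an integral translation we may therefore
assume that $A_ju$ lies in one of the chosen components $\Omega$. Take a
rational point $w\in\Omega$. The vectors $t\beta_j+A_ju$ and $t\beta_j+w$ have
the same floor. The second lies in the cone $C$ of $P_j$, because it defines a
translate of $tP_j$. By \eqref{eq:phi},
\[
\#((u+tP_0)\cap\Z^d)=\Phi^{(j)}_z(t\beta_j-r\beta)
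=\Phi^{(j)}_z(tb_j-r\beta-tw_j).
\]
By \eqref{eq:identity}, this equals $f^{(j)}(t)$.

We have found a balanced decomposition of $P_j$ whose height depends only on $N$
and $W$. For large $j$ this is a contradiction.
\end{proof}

We say that $P$ \emph{multi-tiles} if the translates $P+z$, $z\in\Z^d$, cover
almost every point equally often. Equivalently, almost all translates of $P$
contain the same number of lattice points. Such a polytope and all its facets
are centrally symmetric \cite{grs}, so for $d\leq3$ it is a zonotope. We obtain
a counterpart of \cite[Theorem 5.5]{dvy} that uses only one quasi-polynomial.

\begin{corollary}\label{cor:generic}
For each matrix $A$ there is a finite set $\Xi\subset\Z^d\setminus\{0\}$ with
the following property. Let $P$ be a rational polytope with facet normals $A$,
and suppose that some vertex $v$ satisfies $\langle\xi,v\rangle\notin\Z$ for all
$\xi\in\Xi$. If $L_P$ has the GCD-property, then $P$ multi-tiles.
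\end{corollary}

\begin{proof}
Only finitely many values of $\Delta$ occur, so Theorem~\ref{thm:main} involves
finitely many pairs $(N,U)$. For each pair with $U\neq\R^d$, choose a nonzero
$\xi_U\in\Z^d$ orthogonal to $U$, and put $N\xi_U$ into $\Xi$. If $P$ has a
balanced decomposition with this pair, then $\langle N\xi_U,v\rangle\in\Z$ for
every vertex $v$, by (B1). So the hypothesis forces $U=\R^d$. Now use (B3) with
$t=1$.
\end{proof}

\begin{remark}
The simplex $P_4$ shows that some condition on $v$ is needed.

Conversely, let $Q$ be a lattice polytope that multi-tiles. Its integer dilates
then multi-tile as well. If $c$ has prime denominator $p$ and no $a_i(c)$ is an
integer, then $L_{c+Q}(t)=\vol(Q)t^d$ for $p\nmid t$. So $c+Q$ has the
GCD-property. One such $Q$ is twice the Voronoi cell of the lattice $D_4$, a
$24$-cell. Thus the corollary cannot conclude that $P$ is a zonotope when
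$d=4$.
\end{remark}

\section{Characterizing quasi-polynomials with the GCD-property}\label{sec:groups}

This section makes no assumption on $n$ or $\Delta$. Let
$H=(\R/\Z)^j\times F$, with $F$ a finite abelian group, and let $\Gamma$ be a
finite group of continuous automorphisms of $H$. Write $H[t]$ for the
$t$-torsion subgroup. We call
\[
O_{H,\Gamma}(t)=\#(H[t]/\Gamma)
\]
an \emph{orbit count} of dimension $j$. A product of orbit counts is again an
orbit count.

For example, a closed alcove is a strict fundamental domain for its affine Weyl
group. Its Ehrhart function with respect to the coroot lattice is therefore the
orbit count of the Weyl group on a torus.

Minkowski proved that the least common multiple of the orders of the finite
subgroups of $\GL_j(\Z)$ is
\[
M(j)=\prod_{p\text{ prime}}p^{\sum_{s\geq1}\fl{j/\varphi(p^s)}}
\]
(see \cite[Lecture I]{ser}). Its values for $j=1,2,3,4$ are $2,24,48,5760$. The
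same numbers govern polynomials that are integer-valued on the primes
\cite{ccs,bha}. The next lemma is essentially that result.

\begin{lemma}\label{lem:intval}
Suppose that a polynomial $f$ of degree at most $j$ takes integer values at all
positive integers coprime to $\rho$. Then its coefficient of $t^j$ lies in
$\frac1{M(j)}\Z$.
\end{lemma}

\begin{proof}
Clearly $f\in\Q[t]$. Fix a prime $p$, and let $u_0<\dots<u_j$ be the first $j+1$
positive integers prime to $p$. Each is a $p$-adic limit of positive integers
coprime to $\rho$, so $f(u_i)$ is $p$-integral. The coefficient in question is
\[
\sum_i\frac{f(u_i)}{\prod_{l\neq i}(u_i-u_l)}.
\]
We have $u_l\equiv u_i\bmod p^s$ exactly when $\varphi(p^s)\mid l-i$. So each
denominator has $p$-adic valuation at most $\sum_s\fl{j/\varphi(p^s)}$.
\end{proof}

Our second main result follows. For orbit counts on tori, the implication
$(ii)\Rightarrow(i)$ is due to Uchiumi and Yoshinaga \cite{uy}.

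\begin{theorem}\label{thm:orbits}
For an integer-valued quasi-polynomial $L$ of degree at most $d$, the following
are equivalent.
\begin{itemize}
\item[$(i)$] $L$ has the GCD-property.
\item[$(ii)$] $L$ is an integer linear combination of orbit counts of dimension
at most $d$.
\end{itemize}
\end{theorem}

\begin{proof}
By Burnside's lemma, $O_{H,\Gamma}(t)$ is the average of $\#H^\gamma[t]$ over
$\gamma\in\Gamma$. Each fixed group $H^\gamma$ is isomorphic to some
$(\R/\Z)^i\times F'$ and contributes $t^i\#F'[t]$. This proves
$(ii)\Rightarrow(i)$.

For the converse, let $\mathcal O_j$ be the group generated by the orbit counts
of dimension at most $j$. Put $T=(\R/\Z)^j$, let $\Gamma\subset\GL_j(\Z)$ be
finite, and set $g=O_{T,\Gamma}$. By Burnside's lemma, every constituent of $g$
has leading term $t^j/\#\Gamma$. We interpret $g(t/e)$ as $0$ when $e\nmid t$.

We claim that $g(t/e)\in\mathcal O_j$ for all $e$. On $T\times\Z/m$, consider
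the finite group of automorphisms
\[
(x,a)\longmapsto(\gamma x+az,\ ka)
\qquad(\gamma\in\Gamma,\ z\in T[m],\ k\in(\Z/m)^\times).
\]
Sort the $t$-torsion points by the order $e$ of $a$, which divides both $m$ and
$t$. The units permute the elements $a$ of order $e$ transitively. The
stabilizer of such an $a$ acts on $T[t]$ through $\Gamma$ and the translations
by $T[e]$. Multiplication by $e$ identifies $T[t]/T[e]$ with $T[t/e]$. So the
orbit count is $\sum_{e\mid m}g(t/e)$, and M\"obius inversion proves the claim.

For $j=0$, the claim says that the indicator function of $e\mid t$ lies in
$\mathcal O_0$. By inclusion--exclusion, so does the indicator function
$\delta_{e,\rho}(t)$ of the condition $\gcd(t,\rho)=e$.

By Minkowski's theorem, there is an integer combination $g_j$ of the functions
$O_{T,\Gamma}$ whose constituents all have leading term $t^j/M(j)$. Now let $L$
satisfy $(i)$ and have period $\rho$ and degree at most $j$. For $e\mid\rho$,
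let $c_e$ be the coefficient of $t^j$ in $f_e$. If $s$ is coprime to $\rho$,
then $f_e(es)=L(es)\in\Z$. Lemma~\ref{lem:intval} gives $M(j)e^jc_e\in\Z$.
Hence
\[
\sum_{e\mid\rho}M(j)e^jc_e\,\delta_{e,\rho}(t)\,g_j(t/e)
\]
lies in $\mathcal O_j$. It has the same terms of degree $j$ as $L$. The
difference is integer-valued, has the GCD-property and has smaller degree (it is
zero if $j=0$). Induction on $j$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:volume}
If the Ehrhart quasi-polynomial of a rational $d$-polytope $P$ has the
GCD-property, then $M(d)\vol(P)\in\Z$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:intval} to $f_1$, whose leading coefficient is $\vol(P)$.
\end{proof}

\section{Simplices of alcove type}\label{sec:alcove}

With respect to the coweight lattice, a fundamental alcove is the simplex
$\conv\{0,e_1/m_1,\dots,e_d/m_d\}$, where the $m_i$ are the coefficients of the
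highest root. These coefficients never exceed $6$. We show that the GCD-property
alone forces an absolute bound.

\begin{theorem}\label{thm:alcove}
Let $m_1,\dots,m_d$ be positive integers, with $d$ arbitrary, and let
$P=\conv\{0,e_1/m_1,\dots,e_d/m_d\}$. If $L_P$ has the GCD-property, then
$m_i\leq41$ for all $i$.
\end{theorem}

\begin{proof}
Put $m_0=1$, $h=\sum_{i=0}^dm_i$ and $m=\max m_i$, and let $\rho$ be the least
common multiple of the $m_i$. We may assume $m\geq3$. The Ehrhart series is
$\prod_{i=0}^d(1-x^{m_i})^{-1}$. Write
\[
L_P(t)=\sum_{\zeta^\rho=1}W_\zeta(t)\zeta^{-t},\qquad
W_\zeta=\frac1\rho\sum_{k\bmod\rho}\zeta^kf_k.
\]
By the GCD-property, each $W_\zeta$ is Galois invariant and so has rational
coefficients.

Suppose that $\zeta^{m_i}=1$ for some $i$. From the pole of the series at
$\zeta$, the leading coefficient of $W_\zeta$ is a nonzero rational multiple of
the inverse of
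\[
\Pi_\zeta=\prod_{i:\ \zeta^{m_i}\neq1}(1-\zeta^{m_i}).
\]
Thus the algebraic integer $\Pi_\zeta$ is a nonzero rational integer. Since
$\overline{\Pi}_\zeta=\pm\zeta^{-h}\Pi_\zeta$, we get $\zeta^{2h}=1$. It follows
that $\rho\mid2h$.

Take $\zeta=\exp(2\pi\sqrt{-1}/m)$. Then $\prod_{m_i<m}2\sin(\pi m_i/m)\geq1$.
By concavity of $\log\sin$, the mean $\bar m$ of the $m_i<m$ satisfies
$2\sin(\pi\bar m/m)\geq1$. So $\bar m\geq m/6$, and therefore
\begin{equation}\label{eq:lower}
h\geq(d+1)m/6.
\end{equation}

For $0<t<h$, the interior of $tP$ contains no lattice point. By
Ehrhart--Macdonald reciprocity and the GCD-property, $f_1(-t)=0$ for each such
$t$ coprime to $\rho$. As $\rho\mid2h$ and $\rho\geq3$, the map $t\mapsto2h-t$
pairs off the integers in $(0,2h)$ that are coprime to $\rho$. We have thus
found $h\varphi(\rho)/\rho$ roots of $f_1$, and so $h\leq d\rho/\varphi(\rho)$.
With \eqref{eq:lower}, this gives
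\[
\frac m6<\frac{\rho}{\varphi(\rho)}\leq R(m),\qquad
R(m):=\prod_{p\leq m}\frac p{p-1}.
\]
The sequence $R(m)/m$ is nonincreasing, and $R(42)<6.9<42/6$. Hence $m\leq41$.
\end{proof}

\section{Discussions and further problems}\label{sec:discuss}

\subsection{The constants}

Theorem~\ref{thm:main} reduces the GCD-property to conditions on polytopes of
bounded denominator, but it does not list those polytopes. Its proof also gives
no explicit value of $K$, in contrast to Theorem~\ref{thm:few}.

\begin{problem}
Determine the growth of $K(n,\Delta)$. Can $41$ be replaced by $6$ in
Theorem~\ref{thm:alcove}, so that $E_8$ is extremal?
\end{problem}

The number $M(d)$ is optimal for integer-valued quasi-polynomials, as $g_d$
shows. It is also optimal in Corollary~\ref{cor:volume} for $d\leq17$. Indeed,
with respect to the coroot lattice, the volume of an alcove is the inverse of
the order of the Weyl group. Type $B_d$ supplies the full power of $2$ in
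$M(d)$. For $d\leq17$, products of types $E_6$ and $A_2$ supply the full power
of $3$, and products of type $A_{p-1}$ supply that of $p\geq5$. Unit intervals
fill the remaining dimensions.

\begin{problem}
Do the volumes of $d$-polytopes with the GCD-property generate $\frac1{M(d)}\Z$
for every $d$?
\end{problem}

\subsection{Symmetric quasi-polynomials}

Problem~6.9 of \cite{dvy} also mentions the weaker condition $f_k=f_{-k}$. This
condition identifies constituents only in pairs, which is too little for the
arguments above.

\begin{problem}
Is there a structure theorem for individual rational polytopes with
$f_k=f_{-k}$ for all $k$?
\end{problem}

\end{document}
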